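\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, enumitem}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cart}{\mathbin{\square}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\ept}{ept}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Poi}{Poisson}

\title[Probabilistic zero forcing on hypercubes, grids and products]{Propagation time of probabilistic zero forcing on hypercubes, grids and product graphs}
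\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In probabilistic zero forcing, the blue vertices of a graph $G$ turn their white neighbors blue at random, and $\ept(G)$ is the expected time needed to color $G$ from the best single vertex. The radius of $G$ is a trivial lower bound. We show that on hypercubes and planar grids it is accurate up to an additive constant. For the hypercube $Q_n$, we prove that the propagation time minus $n$ converges in distribution to an explicit functional of a random tree, and that $\ept(Q_n)=n+\delta+o(1)$ for a constant $0.80<\delta<0.84$. This explains the value $n+0.8$ seen in simulations by Hu and Sun; the best previous estimate was $n+o(n)$. For grids we prove $\ept(P_m\cart P_n)=\frac{m+n}{2}+O(1)$, which settles a conjecture of Behague, Marbach and Pra\l at in a stronger form. We also show that a Cartesian product of $n$ connected graphs of bounded order has expected propagation time within $O(n^{2/3}\log n)$ of its radius.
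\end{abstract}

\maketitle

\section{Introduction}

In zero forcing, each vertex of a graph is blue or white, and a blue vertex with exactly one white neighbor turns that neighbor blue. The process arose in work on the minimum rank of a graph \cite{AIM} and on the control of quantum systems \cite{BG}. This paper is about the running time of its randomized version. All graphs on which the process is run are finite and connected.

\subsection{Probabilistic Zero Forcing}

The following rule is due to Kang and Yi \cite{KY}. If $B$ is the current blue set, then in one step each $u\in B$ forces each white neighbor with probability
$$\frac{|N[u]\cap B|}{\deg u},$$
independently over all such pairs, and every forced vertex becomes blue. Here $N[u]$ consists of $u$ and its neighbors. We always start from a single blue vertex $v$. We write $B_t$ for the blue set after $t$ steps, and $T$ for the \emph{propagation time}, the first $t$ at which every vertex is blue. Following Geneson and Hogben \cite{GH}, the \emph{expected propagation time} $\ept(G)$ is the minimum of $\bE[T]$ over the choice of $v$.

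The blue set advances by at most one edge per step, so $T$ is at least the radius $\rad(G)$. We ask how much time is lost to randomness beyond this bound.

\subsection{Previous Results}

Narayanan and Sun determined the largest possible loss.

\begin{theorem}[{\cite[Theorems 3.1 and 3.6]{NS}}]
A graph $G$ with $N$ vertices and radius $r$ has $\ept(G)=O(r\log\frac Nr)$, and this is attained up to a constant factor by chains of stars.
\end{theorem}

They also asked what can be said about product graphs. The basic examples are the hypercube $Q_n$ and the grid $P_m\cart P_n$. Hu and Sun \cite{HS} proved $\ept(Q_n)=O(n\log n)$ and $\ept(P_m\cart P_n)\le(4+o(1))(m+n)$. Their simulations suggested much more: $\ept(Q_n)$ stays close to $n+0.8$ for $5\le n\le16$, and $\ept(P_m\cart P_n)$ appears to grow like $\frac{m+n}2$. The strongest bounds so far are due to Behague, Marbach and Pra\l at.

\begin{theorem}[\cite{BMP}]\label{BMPthm}
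From a suitable starting vertex, the following hold with probability tending to $1$.
\begin{enumerate}[label=(\alph*)]
\item On $Q_n$ we have $T=(1+o(1))n$.
\item On $P_m\cart P_n$ we have $(1+o(1))\frac{m+n}2\le T\le(1+10^{-7})\frac{m+n}2$.
\end{enumerate}
\end{theorem}

Their proof of (a) gives the error term $O(n/\log n)$. They conjectured that the factor $1+10^{-7}$ in (b) can be removed, that is, that the propagation time of the $n\times n$ grid is $(1+o(1))n$. For results on Erd\H os--R\'enyi graphs, see \cite{EMP}.

\subsection{Paper Outline}

Section \ref{prelim} collects notation and probabilistic tools.

In Section \ref{products} we show that if $H_1,\dots,H_n$ are connected graphs of bounded order, then
$$\ept(H_1\cart\cdots\cart H_n)=\rad(H_1)+\dots+\rad(H_n)+O(n^{2/3}\log n).$$
This answers the question of Narayanan and Sun to first order when there are many small factors. The argument develops the proof of Theorem \ref{BMPthm} (a).

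In Section \ref{cube} we prove our main result, Theorem \ref{main}. On $Q_n$, the variable $T-n$ converges in distribution to an explicit limit, and
$$\ept(Q_n)=n+\delta+o(1),\qquad 0.80<\delta<0.84.$$
With limiting probability about $0.49$, the process ends after exactly $n$ steps. The main new ingredient is that the bulk of the blue set, which at first lags behind, later catches up with a thin front moving at maximal speed.

In Section \ref{grid} we prove that $\ept(P_m\cart P_n)=\frac{m+n}2+O(1)$ uniformly in $m$ and $n$, with an exponential tail bound. This implies the conjecture of Behague, Marbach and Pra\l at.

Section \ref{further} lists some open problems.

\section{Preliminaries}\label{prelim}

\subsection{Definitions}

Logarithms are natural, and $c,C$ denote positive absolute constants that may change from line to line. We write $d(u,v)$ for graph distance. In a Cartesian product $H_1\cart\cdots\cart H_n$, two vertices are adjacent if they differ in one coordinate and are adjacent in that factor. Distances, and hence radii, add over the factors.

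The vertices of $Q_n$ are the subsets of $[n]=\{1,\dots,n\}$, so $d(u,v)=|u\sd v|$. We write $u+a$ and $u-a$ for the result of adding or removing an element $a$, and call $a$ the \emph{direction} of the corresponding edge. A path is \emph{upward} if each step adds an element. For $x\subseteq y$, the \emph{interval} $[x,y]=\{u:x\subseteq u\subseteq y\}$ is a cube of dimension $|y|-|x|$. An upward path from $x$ to $y$ is said to \emph{cross} it.

\subsection{Tools from Probability Theory}

The first two inequalities can be found in \cite[Theorems 2.1 and 2.14]{JLR}.

\begin{theorem}[Chernoff Bound]
If $Z$ is binomial with mean $\mu$ and $0<\eps<1$, then $\bP(Z\le(1-\eps)\mu)\le e^{-\eps^2\mu/2}$.
\end{theorem}

\begin{theorem}[Janson's Inequality]
Let $R$ be a random subset of a finite set that contains each element independently. Let $Z$ count the sets among $A_1,\dots,A_m$ that are contained in $R$, and let $\mu=\bE[Z]$. Let $\nu$ be the sum of $\bP(A_i\cup A_j\subseteq R)$ over all ordered pairs $(i,j)$ with $A_i\cap A_j\ne\emptyset$, including $i=j$. Then $\bP(Z=0)\le e^{-\mu^2/(2\nu)}$.
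\end{theorem}

Fill and Pemantle \cite{FP} showed by counting overlapping paths that the threshold for oriented percolation on $Q_k$ is $e/k$. We need a version with an exponential bound.

\begin{lemma}\label{cross}
Let each edge of $Q_k$ be open independently with probability $p$, where $pk\ge17$. Then an open upward path joins $\emptyset$ to $[k]$ with probability at least $1-e^{-pk/33}$.
\end{lemma}

\begin{proof}
Apply Janson's Inequality to the $k!$ upward paths, and fix one of them. A uniformly random upward path contains $j$ given edges of the fixed path with probability $g_0!\cdots g_j!/k!$. Here $g_0,\dots,g_j\ge0$ are the lengths of the gaps left by these edges, and they sum to $k-j$. Since $\sum_{g=0}^N g!(N-g)!\le3\cdot N!$ for all $N$, induction on $j$ shows that the sum of $g_0!\cdots g_j!$ over all choices of the $j$ edges is at most $3^j(k-j)!$. Also $k!/(k-j)!\ge(k!)^{j/k}\ge(k/e)^j$. Therefore
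$$\frac{\nu}{\mu^2}\le\sum_{j=1}^k p^{-j}\,\frac{3^j(k-j)!}{k!}\le\sum_{j\ge1}\Big(\frac{3e}{pk}\Big)^j\le\frac{6e}{pk},$$
and $12e<33$.
\end{proof}

\begin{lemma}\label{growth}
Let $1\le K\le M$ and $N_0=K$. Suppose that, given the past, $N_{b+1}$ is distributed as $\min\{M,\Bin(N_b\lceil0.8n\rceil,2/n)\}$. Then with probability at least $1-Ce^{-K/20}-\ell e^{-M/20}$ we have $N_b\ge\min\{M,1.2^bK\}$ for all $b\le\ell$.
\end{lemma}

\begin{proof}
Put $h_b=\min\{M,1.2^bK\}$. If $N_b\ge h_b$, the binomial has mean at least $1.6h_b$. The Chernoff Bound with $\eps=\frac14$ shows that $N_{b+1}<h_{b+1}$ with probability at most $e^{-h_b/20}$. Now sum over $b<\ell$.
\end{proof}

For grids we use a known fact about planar oriented percolation.

\begin{theorem}[\cite{Lig,Kuc}]\label{planar}
Orient the edges of $\bZ^2$ to the north and east, and let each be open independently with probability $\frac34$. There is $\beta\in(0,1)$ such that, with positive probability, there is an infinite open oriented path from the origin whose $t^{\text{th}}$ vertex has second coordinate $(\beta+o(1))t$.
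\end{theorem}

Indeed, Liggett \cite{Lig} proved that the critical probability is at most $\frac23$. Kuczek \cite{Kuc} proved that, conditionally on survival, the rightmost infinite open path splits into pieces whose displacements are independent and identically distributed with finite mean; see also \cite[Proposition 2.1]{WZ}. The strong law of large numbers gives $\beta$. Finally $\beta\notin\{0,1\}$, because for small $\eps$ the expected number of open paths of length $t$ with at most $\eps t$ steps in one of the two directions is exponentially small.

\subsection{Coupling Results}

We use the construction from the proof of the coupling lemma in \cite{NS}. Take independent variables $U_t(u,v)$, uniform on $[0,1]$, for all $t\ge1$ and all ordered pairs of adjacent vertices. A vertex $u\in B_{t-1}$ forces a white neighbor $v$ in step $t$ if and only if
$$U_t(u,v)\le\frac{|N[u]\cap B_{t-1}|}{\deg u}.$$
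Enlarging the blue set at some time can only enlarge it at later times. Restarting from the initial vertex every $t$ steps therefore gives
\begin{equation}\label{restart}
\bP(T>it)\le\bP(T>t)^i\qquad(i\ge1).
\end{equation}

For a vertex $u$ and a time $\tau$, put $S_\tau=\emptyset$, and for $t>\tau$ put
$$S_t=S_{t-1}\cup\Big\{v\in N(u):U_t(u,v)\le\frac{1+|S_{t-1}|}{\deg u}\Big\}.$$
This is probabilistic zero forcing on a star centered at $u$. Let $\sigma(u,\tau)$ be the first $t$ with $S_t=N(u)$. If $u\in B_\tau$, then $S_t\subseteq B_t$ for all $t\ge\tau$.

For a path $u_0,\dots,u_j$, let $\tau_0=\tau$ and $\tau_{i+1}=\sigma(u_i,\tau_i)$. We call $\tau_j-\tau$ the \emph{passage time} of the path from time $\tau$. It depends only on the variables $U_t(u_i,\cdot)$ with $t>\tau$, and $u_0\in B_\tau$ implies $u_j\in B_{\tau_j}$. The next lemma is a form of \cite[Lemma 3.5]{NS}.

\begin{lemma}\label{passage}
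There is an absolute constant $A\ge1$ such that, in a graph of maximum degree $\Delta\ge2$, the passage time of a path with at most $r$ edges exceeds $Ar\log\Delta$ with probability at most $\Delta^{-4r}$.
\end{lemma}

\begin{proof}
By \cite[Lemma 3.4]{NS}, there are absolute constants $C$ and $\alpha<1$ such that a star with $d\ge2$ leaves, started from its center, needs more than $t$ steps with probability at most $\alpha^t$ whenever $t>C\log d$. A star with one leaf needs one step. Hence $\bE[e^{c_0(\sigma(u,\tau)-\tau)}]\le\Delta^{C_0}$ for absolute constants $c_0,C_0>0$. The vertices of a path are distinct, so the increments $\tau_{i+1}-\tau_i$ are independent. Markov's Inequality now gives the lemma for any $A\ge(C_0+4)/c_0$.
\end{proof}

\section{Radius bound for product graphs}\label{products}

This section proves the following estimate, which is also the starting point for Section \ref{cube}.

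\begin{theorem}\label{product}
Fix $h\ge2$, and let $G=H_1\cart\cdots\cart H_n$, where each $H_i$ is connected and has between $2$ and $h$ vertices. For large $n$ and any starting vertex $v$, with probability at least $1-\exp(-n^{2/3})$ every vertex $u$ is blue at time $d(v,u)+O_h(n^{2/3}\log n)$. Consequently
$$\ept(G)=\sum_{i=1}^n\rad(H_i)+O_h(n^{2/3}\log n).$$
\end{theorem}

Call a neighbor of $u$ a \emph{parent} of $u$ if it is closer to $v$ than $u$ is. The idea of keeping many blue parents at every vertex comes from the ``happy'' vertices of \cite{BMP}.

\begin{lemma}\label{parents}
Let $G$ have $N$ vertices and maximum degree $\Delta\ge2$. Let $k,\rho$ be positive integers with $k^2\ge16\Delta$ and $k^3\ge32\Delta\log N$. Suppose that every vertex at distance at least $\rho$ from $v$ has at least $k$ parents. Then with probability at least $1-\Delta^{-2\rho}-2/N$, every vertex $u$ is blue at time $d(v,u)+A\rho\log\Delta+k$.
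\end{lemma}

\begin{proof}
Let $t_0=\lfloor A\rho\log\Delta\rfloor$, and call $d(v,u)$ the \emph{level} of $u$. At most $\Delta^{2\rho}$ vertices have level between $1$ and $\rho$. By Lemma \ref{passage}, all of them are blue at time $t_0$ with probability at least $1-\Delta^{-2\rho}$.

Call every vertex at level $\rho$ \emph{good}. A vertex $u$ at level $j>\rho$ is \emph{supported} if it has at least $k/2$ good parents. It is \emph{good} if in addition $U_{t_0+j-\rho}(z,u)\le k/(2\Delta)$ for some good parent $z$. If all levels up to $\rho$ are blue at time $t_0$, then by induction each good vertex at level $j$ is blue, and has at least $k/2$ blue neighbors, at time $t_0+j-\rho$.

Every vertex at level $\rho+1$ is supported. Given the good vertices at level $j-1$, the supported vertices at level $j$ fail to be good independently, each with probability at most $\eps=\exp(-k^2/(4\Delta))$. Take $u$ at level $j+1$ and fix $k$ of its parents. The probability that all of level $j$ is supported but $u$ is not is at most
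$$2^k\eps^{k/2}\le\exp\Big(-\frac{k^3}{16\Delta}\Big)\le N^{-2}.$$
So with probability at least $1-1/N$, every vertex above level $\rho$ is supported.

Finally, let $u$ be a supported vertex at level $j$, and consider the $k$ steps beginning with step $t_0+j-\rho$. The probability that no good parent $z$ has $U_t(z,u)\le k/(2\Delta)$ in any of these steps is at most $\eps^k\le N^{-2}$. A union bound over $u$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
We have $n\le\Delta\le hn$ and $2^n\le N\le h^n$. Take $k=\lceil(32h\log h)^{1/3}n^{2/3}\rceil$ and $\rho=hk$. A vertex at distance at least $\rho$ from $v$ differs from $v$ in at least $k$ coordinates, and each of these provides a parent. Lemma \ref{parents} gives the first assertion. For the second, start from a center of $G$ and use \eqref{restart}.
\end{proof}

\section{Limit law for hypercubes}\label{cube}

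The limit is described by the following random tree.

\begin{definition}
Let $\cT_0$ be a single vertex, the root. To obtain $\cT_{t+1}$ from $\cT_t$, attach $\Poi(d+1)$ new leaves to each vertex of degree $d$, independently. Define
$$X=\lim_{t\to\infty}\big(t-\rad(\cT_t)\big)\qquad\text{and}\qquad\delta=\bE[X].$$
\end{definition}

\begin{theorem}\label{main}
Let $T$ be the propagation time of $Q_n$ from a single vertex. As $n\to\infty$, the variable $T-n$ converges in distribution to $X$, and
$$\ept(Q_n)=n+\delta+o(1).$$
Moreover $0.80<\delta<0.84$ and $0.488<\bP(X=0)<0.490$.
\end{theorem}

Throughout this section $n$ is large and the process starts from $\emptyset$.

\subsection{The limiting tree}

A vertex of the tree born at time $t\ge1$ has degree $1$ at that time, so it receives $\Poi(2)$ children at time $t+1$. We call these its \emph{prompt} children. The prompt children, their prompt children, and so on form a Galton--Watson tree, the \emph{prompt tree} of the vertex. Let $\eta=0.20318\ldots$ be its extinction probability and let $q=1-\eta$, so that $\eta=e^{-2q}$.

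Put $Y_t=2t-\diam(\cT_t)$. A tree of diameter $D$ has radius $\lceil D/2\rceil$, so $t-\rad(\cT_t)=\lfloor Y_t/2\rfloor$.

\begin{lemma}\label{tree}
Almost surely, $Y_t$ is nondecreasing and eventually equal to a finite limit $Y$. Also, for each $K$ and all sufficiently large $t$, there are two disjoint $K$-element sets $W,W'$ of vertices of $\cT_t$ with $d(w,w')=\diam(\cT_t)$ for all $w\in W$ and $w'\in W'$.
\end{lemma}

\begin{proof}
The diameter grows by at most $2$ per step, so $Y_t$ is nondecreasing. The root acquires infinitely many children, and each has an infinite prompt tree with probability $q$, independently. Any two children with infinite prompt trees keep $Y_t$ bounded.

Suppose that $Y_t$ is constant for $t\ge t_0$. For $t>t_0$, both vertices of any diametral pair of $\cT_t$ were born at time $t$, and their parents form a diametral pair of $\cT_{t-1}$. Hence they lie in the prompt trees of a diametral pair of $\cT_{t_0+1}$. There are finitely many such pairs, so in one of them both prompt trees are infinite. The generation sizes of a surviving $\Poi(2)$ Galton--Watson tree tend to infinity almost surely. We may therefore choose $W$ and $W'$ among the vertices of these two prompt trees born at time $t$.
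\end{proof}

\begin{lemma}\label{couple}
For fixed $t$, the process on $Q_n$ can be coupled with the tree so that, with probability $1-o(1)$, the set $B_t$ induces a copy of $\cT_t$ whose edges have distinct directions. On this event, distances in $\cT_t$ agree with distances in $Q_n$, and $T\ge n+t-\rad(\cT_t)$.
\end{lemma}

\begin{proof}
A subtree of $Q_n$ whose edges have distinct directions is isometric, and in particular induced. Suppose that the blue set is such a tree, with $N$ vertices. A vertex of degree $d$ in the tree forces each of its $n-d$ white neighbors with probability $(d+1)/n$. The numbers of forces made by the different vertices thus converge to independent Poisson variables with the required means. The probability that a force uses a direction of the tree, or that two forces use the same direction, is $O(N^4/n)$. The coupling follows by induction on $t$.

The complement of a center of the tree is at distance at least $n-\rad(\cT_t)$ from every vertex of $B_t$. This gives the bound on $T$.
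\end{proof}

\subsection{Catching up}

We must show that no further time is lost after the first few steps. A blue vertex with a blue neighbor forces with probability at least $2/n$. This produces a front that moves at speed $1$ for a while, but it does not suffice to reach $[n]$, since $n!\,(2/n)^n\to0$. The bulk of the blue set does reach $[n]$ by Theorem \ref{product}, but with a delay. We combine the two by using one path of the front to remove the delay of the bulk, one unit at a time.

Fix the parameters
$$k=\lceil n^{0.25}\rceil,\quad J_0=\lceil n^{0.7}\rceil,\quad M=\lceil n^{0.8}\rceil,\quad s=\lceil n^{0.9}\rceil,\quad L=\lceil n^{0.96}\rceil,\quad p=\frac s{3n}.$$
Let $\cB$ be the event that every vertex $u$ is blue at time $|u|+J_0-1$. By Theorem \ref{product}, we have $\bP(\cB)\ge1-\exp(-n^{2/3})$.

\begin{lemma}\label{catch}
Let $\tau$ be a time, let $w,y$ be vertices, and let $F\subseteq w\sd y$ with $|F|\ge0.9n$. Put $Q=\{w\sd I:I\subseteq F\}$. There are events $\cG$ and $\cE$, determined by the variables $U_t$ with $t>\tau$, with the following properties.
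\begin{enumerate}[label=(\alph*)]
\item The event $\cG$ depends only on the variables $U_t(u,\cdot)$ with $u\in Q$, and $\bP(\cG)\ge c$.
\item We have $\bP(\cG\setminus\cE)\le\exp(-n^{0.79})$.
\item On $\cB\cap\cG\cap\cE$, if $w\in B_\tau$ and $|B_\tau|\ge2$, then $y$ is blue at time $\tau+d(w,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Relabel each vertex $u$ as $u\sd w$. Then $w=\emptyset$, $Q=[\emptyset,F]$ and $F\subseteq y$. For an integer $J\ge0$, we use three terms.
\begin{itemize}
\item A vertex $u$ is \emph{$J$-blue} if it is blue at time $\tau+|u|+J$.
\item A vertex $u$ is \emph{$J$-strong} if it has at least $s/3$ blue neighbors at time $\tau+|u|+J$.
\item An upward edge $(u,u+a)$ is \emph{$J$-open} if $U_{\tau+|u|+J+1}(u,u+a)\le p$.
\end{itemize}
Two consequences of these definitions drive the proof.
\begin{enumerate}[label=(\roman*)]
\item If $z$ is $J$-blue, all vertices of $[z,u]$ are $J$-strong, and a $J$-open path crosses $[z,u]$, then $u$ is $J$-blue.
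\item If $J\ge1$ and at least $s/3$ of the vertices $u-a$ with $a\in u$ are $J$-blue, then $u$ is $(J-1)$-strong.
\end{enumerate}

\emph{Step 1: the event $\cG$.} A \emph{spine} is an upward path $\emptyset=x_0,x_1,\dots,x_L$ in $Q$ such that $U_{\tau+b+1}(x_b,x_{b+1})\le2/n$ for all $b<L$. We show that a spine exists with probability at least $c$.

Explore the edges satisfying this inequality level by level, keeping at most $M$ of the vertices reached in each level. Two vertices of one level have at most one common upper neighbor. So each kept vertex below level $L$ has at least $0.9n-L-M\ge0.8n$ upper neighbors in $Q$ that it shares with no other kept vertex of its level. We test $\lceil0.8n\rceil$ of these. For any constant $K$, the first step reaches $K$ vertices with probability bounded below. If $K$ is large enough, Lemma \ref{growth} shows that the exploration then reaches level $L$ with probability at least $\frac12$.

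If a spine exists, fix the first one in some fixed order. It is determined by the variables
\begin{equation}\label{spinevars}
U_{\tau+|u|+1}(u,\cdot)\qquad\text{with }u\in Q\text{ and }|u|<L.
\end{equation}
Let $\cG$ be the event that a spine exists and that the following holds for all $b\le L$ and all nonempty $I\subseteq x_b$: the path from $x_b$ to $x_b\setminus I$ that removes the elements of $I$ in increasing order has passage time at most $A|I|\log n$ from time $\tau+b+1$.

These paths lie in $Q$, and their passage times use none of the variables \eqref{spinevars}. By Lemma \ref{passage}, given the spine, the condition fails with probability at most $L\sum_{r\ge1}n^rn^{-4r}=o(1)$. This proves (a).

\emph{Step 2: the schedule.} We define a deterministic sequence of \emph{rounds}, each labeled by a pair $(b,J)$. The first round is $(0,J_0)$. Put $A'=A+2$. For a round $(b,J)$ let
$$m=\max\Big\{1,\Big\lfloor\frac J{A'\log n}\Big\rfloor\Big\}.$$
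The next pair is $(b+s+mk,J-m)$, and we stop when the second entry becomes $0$. Since $m\ge J/(2A'\log n)$, there are $O(\log^2n)$ rounds. The values of $m$ sum to $J_0$, so the last pair $(b^*,0)$ has
$$b^*\le O(s\log^2n)+kJ_0\le L.$$

In a round $(b,J)$, put $S=x_{b+s}\setminus x_b$. For $0\le i\le m$, let $b_i=b+s+ik$ and
$$R_i=\{u:\ u\supseteq x_{b_i}\setminus S\ \text{ and }\ |S\setminus u|\le m-i\}.$$
Every vertex of $R_0$ contains $x_b$, and $R_m$ is the set of all vertices containing $x_{b_m}$.

For $0\le i<m$, $u\in R_{i+1}$ and $a\in S\cap u$, define
$$z_a=x_{b_i}\setminus\big((S\setminus u)+a\big),\qquad \Gamma_a=[z_a,u-a].$$
Each vertex of $\Gamma_a$ contains $x_{b_i}\setminus S$ and meets $S$ exactly in $(S\cap u)-a$. Hence, for fixed $i$ and $u$, the intervals $\Gamma_a$ lie in $R_i$ and are pairwise disjoint. Each has dimension at least $k$, because $x_{b_{i+1}}\setminus x_{b_i}\subseteq(u-a)\setminus z_a$. Their number is between $s-m\ge2s/3$ and $s$.

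\emph{Step 3: the event $\cE$.} Let $\cE$ be the event that a spine exists and the following three conditions hold.
\begin{enumerate}[label=(E\arabic*)]
\item In each round, for all $i<m$ and $u\in R_{i+1}$, at least $s/3$ of the intervals $\Gamma_a$ are crossed by $(J-i)$-open paths.
\item In each round, for all $a\in S$, a $J$-open path crosses $[x_b,x_{b+s}-a]$.
\item A $0$-open path crosses $[x_L,y]$.
\end{enumerate}
We have $J-i\ge1$ in (E1) and $J\ge1$ in (E2), and (E3) only involves vertices of size at least $L$. So these conditions use none of the variables \eqref{spinevars}, and we may condition on the spine and apply Lemma \ref{cross}.

If (E1) fails for a given round, $i$ and $u$, then at least $s/3$ disjoint intervals are not crossed. This has probability at most
$$2^s\exp\Big(-\frac s3\cdot\frac{pk}{33}\Big)\le2^n\exp\Big(-\frac{n^{1.05}}{297}\Big).$$
There are at most $J_02^n$ choices of the round, $i$ and $u$. Condition (E2) fails with probability at most $O(s\log^2n)\,e^{-p(s-1)/33}$, where $ps\ge n^{0.8}/3$. Condition (E3) fails with probability at most $e^{-pn/66}$, since $|y|-L\ge n/2$. Adding these bounds proves (b).

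\emph{Step 4: removing the delay.} Assume the hypotheses of (c). The set $B_\tau$ is connected, so $x_0$ has a blue neighbor at time $\tau$. By induction along the spine, every $x_b$ is $0$-blue.

\begin{claim}
For every pair $(b,J)$ of the schedule, all vertices containing $x_b$ are $J$-strong.
\end{claim}

As $w\in B_\tau$, it is within distance $\tau$ of the starting vertex. So $\cB$ implies that every $u$ is blue at time $\tau+|u|+J_0-1$ in the new labels. Every vertex is therefore $J_0$-strong, which is the claim for the first pair.

Suppose that the claim holds for a round $(b,J)$. We show by induction on $i$ that all vertices of $R_i$ are $(J-i)$-strong. The case $i=0$ is the hypothesis, and the case $i=m$ is the claim for the next pair. Assume the statement for some $i<m$, and take $u\in R_{i+1}$. We first check that each $z_a$ is $(J-i)$-blue.

If $J<A'\log n$, then $m=1$, $i=0$ and $z_a=x_{b+s}-a$. This vertex is $J$-blue by (E2) and (i), since $x_b$ is $J$-blue.

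Otherwise $A'm\log n\le J$. The vertex $z_a$ is obtained from $x_{b_i}$ by removing $r\le m-i$ elements. By $\cG$, it is blue at time
$$\tau+b_i+1+Ar\log n=\tau+|z_a|+(r+1+Ar\log n).$$
Since $r+1+Ar\log n\le m-i+1+Am\log n\le J-i$, it is again $(J-i)$-blue.

The intervals $\Gamma_a$ lie in $R_i$. So (E1) and (i) show that at least $s/3$ of the vertices $u-a$ are $(J-i)$-blue. By (ii), the vertex $u$ is $(J-i-1)$-strong. This proves the claim.

For the last pair, the claim shows that all vertices containing $x_L$ are $0$-strong. By (E3) and (i), the vertex $y$ is $0$-blue, which is (c).
\end{proof}

\subsection{Covering the hypercube}

Lemma \ref{catch} reaches one target with constant probability. To reach all targets, we apply it to many starting points in disjoint subcubes.

\begin{lemma}\label{cover}
Let $1\le K,t\le n^{0.1}$. Let $D$ be the largest integer for which $B_t$ contains disjoint $K$-element sets $W_0,W_0'$ with $d(w,w')\ge D$ for all $w\in W_0$ and $w'\in W_0'$, with $D=0$ if $|B_t|<2K$. Then
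$$\bP\big(D\ge1\text{ and }T>n+t-\lceil D/2\rceil\big)\le Ce^{-K/20}+e^{-\sqrt n}.$$
\end{lemma}

\begin{proof}
Condition on the first $t$ steps, assume $D\ge1$, and fix $W_0$ and $W_0'$. Let $\ell=\lceil5\log n\rceil$. We construct sets $W_b,W_b'\subseteq B_{t+b}$ for $b\le\ell$. At the outset, mark as \emph{used} each direction that belongs to a vertex of $W_0\cup W_0'$.

To form $W_{b+1}$, go through the vertices $u\in W_b$ in turn. For each, test $\lceil0.8n\rceil$ currently unused directions $a$. Whenever $U_{t+b+1}(u,u+a)\le2/n$, put $u+a$ into $W_{b+1}$ and mark $a$ as used. Stop early if $W_{b+1}$ reaches size $M$. Then form $W_{b+1}'$ from $W_b'$ in the same way. At most $2Kt+2M\ell\le0.01n$ directions are ever used, so there are always enough directions to test. The new vertices are blue at time $t+b+1$, because each $u$ has a blue neighbor at time $t+b$.

Since $1.2^\ell\ge M$, Lemma \ref{growth} gives $|W_\ell|=|W_\ell'|=M$ with probability at least $1-Ce^{-K/20}-2\ell e^{-M/20}$. Assume this, and condition on the first $\tau=t+\ell$ steps. Let $P$ be the set of used directions. All vertices of $W_\ell\cup W_\ell'$ are subsets of $P$. No direction was added twice, so $d(w,w')\ge D+2\ell$ for all $w\in W_\ell$ and $w'\in W_\ell'$.

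Fix a vertex $y$ with $|y|>n-J_0$. For all such $w$ and $w'$,
$$d(w,y)+d(w',y)\le2n-d(w,w')\le2n-D-2\ell.$$
Hence one of the two sets, say $W_\ell$, has
$$d(w,y)\le n-\lceil D/2\rceil-\ell\qquad\text{for all }w\in W_\ell.$$
Apply Lemma \ref{catch} to each $w\in W_\ell$ with $F=y\setminus P$, which has at least $0.9n$ elements. The $M$ subcubes $\{w\sd I:I\subseteq F\}$ are pairwise disjoint, so the corresponding events $\cG$ are independent. Except with probability at most $(1-c)^M+M\exp(-n^{0.79})$, both $\cG$ and $\cE$ occur for some $w$. In that case, on $\cB$, the vertex $y$ is blue at time $\tau+d(w,y)\le n+t-\lceil D/2\rceil$.

There are at most $n^{J_0}=\exp(O(n^{0.7}\log n))$ such vertices $y$, so a union bound covers them all. On $\cB$, every other vertex is blue at time $n$, and $n\le n+t-\lceil D/2\rceil$ because $D\le2t$. Adding the failure probabilities, including that of $\cB$, proves the lemma.
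\end{proof}

\subsection{The value of the constant}

\begin{lemma}\label{constant}
We have $0.510<\bP(X\ge1)<0.512$ and $0.80<\delta<0.84$.
\end{lemma}

\begin{proof}
Let $z$ be a vertex of the tree born at time $t_z\ge1$. Define its \emph{lag} to be the limit of $t-t_z-h_t(z)$, where $h_t(z)$ is the height of the subtree of $\cT_t$ rooted at $z$. The lag is $0$ exactly when the prompt tree of $z$ is infinite, which has probability $q$. In every step after its birth, $z$ receives at least $\Poi(2)$ children. If a child born at time $t_z+j$ has lag $0$, then $z$ has lag at most $j-1$. So the lag is at least $i$ with probability at most $e^{-2qi}=\eta^i$. Let $\eta_2\le\eta^2$ be the probability that it is at least $2$.

Define the \emph{cost} of a child $z$ of the root to be $t_z-1$ plus its lag. For large $t$, its subtree reaches depth $t$ minus its cost. Thus $Y$ is at most the sum of the two smallest costs. A path in $\cT_t$ that avoids the root has length at most $2t-2$, so $Y\le1$ if and only if this sum is at most $1$.

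Recall that $X=\lfloor Y/2\rfloor$. Hence $X\ge1$ exactly when no child has cost $0$, or one child has cost $0$ and all others have cost at least $2$. Let $Z\sim\Poi(1)$ be the number of children born to the root at time $1$. The root receives $\Poi(Z+1)$ children at time $2$, so
$$\bP(X\ge1\mid Z)=\eta^Z+Zq\,\eta_2^{Z-1}e^{-q(Z+1)}.$$
Taking expectations and using $e^{-q}=\sqrt\eta$ and $0\le\eta_2\le\eta^2$ gives
$$\bP(X\ge1)=\sqrt\eta+\frac{q\eta}e\exp(\eta_2\sqrt\eta)\in(0.5103,\,0.5115).$$

Given $Z\ge1$, the root receives at least $\Poi(2)$ children in every later step. Consider the cost of its first child, and the least cost among its children born after time $1$. These are dominated by $\xi$ and $1+\xi'$, where $\xi,\xi'$ are independent and $\bP(\xi\ge i)=\bP(\xi'\ge i)=\eta^i$. Since $\bP(\xi+\xi'\ge r)=(1+rq)\eta^r$,
$$\sum_{j\ge2}\bP(X\ge j\mid Z\ge1)\le\sum_{j\ge2}\big(1+(2j-1)q\big)\eta^{2j-1}<0.0304.$$

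Given $Z=0$, the process starts afresh one step later, so $X$ is distributed as $1$ plus a copy of $X$. It follows that $\delta$ is finite and that $\delta=e^{-1}(1+\delta)+\bE[X\mathbf 1_{Z\ge1}]$. Rearranging,
$$\delta=\frac{\bP(X\ge1)}{1-e^{-1}}+\sum_{j\ge2}\bP(X\ge j\mid Z\ge1).$$
The first term lies between $0.807$ and $0.8092$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $K$ and $t$, and use the coupling of Lemma \ref{couple}. With probability $1-o(1)$ we have $T-n\ge t-\rad(\cT_t)$. If the coupling succeeds and $\cT_t$ contains sets $W,W'$ as in Lemma \ref{tree}, then $D=\diam(\cT_t)$ in Lemma \ref{cover}, and that lemma gives the reverse inequality. Therefore
$$\limsup_{n\to\infty}\bP\big(T-n\ne t-\rad(\cT_t)\big)\le Ce^{-K/20}+\bP(\cT_t\text{ contains no such }W,W').$$
Let $t\to\infty$ and then $K\to\infty$. By Lemma \ref{tree}, the variable $T-n$ converges in distribution to $X$.

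To pass to expectations we need a tail bound. If $\emptyset$ has $b<n$ blue neighbors, it forces none of the others with probability $(1-\frac{b+1}n)^{n-b}\le e^{-1}$. So for $4\le j\le n^{0.1}$, it has at least $j/2$ blue neighbors at time $j$ with probability at least $1-e^{-cj}$. In that case Lemma \ref{cover} applies with $t=j$, $K=\lfloor j/4\rfloor$ and $D\ge2$. Hence
$$\bP(T\ge n+j)\le Ce^{-cj}\qquad(j\le n^{0.1}).$$
Together with \eqref{restart} for $t=2n$, this also gives $\bE[T\mathbf 1_{T>n+n^{0.1}}]=o(1)$. The nonnegative variables $T-n$ are thus uniformly integrable, and $\bE[T]-n\to\delta$. All starting vertices of $Q_n$ are equivalent, so $\bE[T]=\ept(Q_n)$. The numerical bounds are Lemma \ref{constant}.
\end{proof}

\section{Radius bound for grids}\label{grid}

We now turn to planar grids.

\begin{theorem}\label{gridthm}
For all $m,n$ and $j\ge0$, the propagation time of $P_m\cart P_n$ from a central vertex satisfies
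$$\bP\Big(T>\frac{m+n}2+j\Big)\le Ce^{-cj}.$$
Consequently $\ept(P_m\cart P_n)=\frac{m+n}2+O(1)$.
\end{theorem}

It was observed in \cite{BMP} that the corner of a blue square forces with probability $\frac34$, and that classical zero forcing maintains this for a time proportional to the side of the square. We show that four percolation paths can maintain it for one another indefinitely. The use of oriented percolation to obtain growth at maximal speed goes back to Durrett and Liggett \cite{DL}.

Put $a=\frac{m-1}2$ and $b=\frac{n-1}2$. The vertices of the grid are the points $(x,y)\in(a+\bZ)\times(b+\bZ)$ with $|x|\le a$ and $|y|\le b$. The \emph{level} of $(x,y)$ is $|x|+|y|$. We extend the variables $U_t$ to the edges of the whole lattice.

Take $\beta$ from Theorem \ref{planar}. Fix $0<\eps<\min\{\beta,1-\beta\}$ so small that
\begin{equation}\label{slope}
(\lambda+\eps)(1-2\lambda+2\eps)<\lambda-\eps\qquad\text{for }\lambda\in\{\beta,1-\beta\}.
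\end{equation}
Let $R$ be a large absolute constant. Choose $R_x\in a+\bZ$ within $1$ of $(1-\beta)R$, and $R_y\in b+\bZ$ within $1$ of $\beta R$. Put $t_0=R_x+R_y$, and call $[-R_x,R_x]\times[-R_y,R_y]$ the \emph{box}. Assume for now that $a>R_x$ and $b>R_y$.

Orient the edges in the four quadrants $\{\pm x\ge R_x,\ \pm y\ge R_y\}$ away from the box. For an integer $J\ge0$, call an edge $(z,z')$ leaving level $t$ \emph{$J$-open} if $U_{J+t-t_0+1}(z,z')\le\frac34$. Say that $J$ is \emph{successful} if each corner of the box starts an infinite $J$-open oriented path on which every vertex $(x,y)$, of level $t$, satisfies
\begin{equation}\label{cone}
\big||y|-\beta t\big|\le\eps t,\qquad\text{or equivalently}\qquad\big||x|-(1-\beta)t\big|\le\eps t.
\end{equation}
By Theorem \ref{planar}, there is a constant $C_1$ such that, with positive probability, an infinite open path from the origin has second coordinate within $\eps t+C_1$ of $\beta t$ for all $t$. When $R$ is large, the translate of such a path to $(R_x,R_y)$ satisfies \eqref{cone}. Different quadrants and different values of $J$ use different variables. So the integers $J$ are successful independently, each with probability at least $c$.

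\begin{lemma}\label{fill}
If the box is blue at time $J$ and $J$ is successful, then $T\le J+a+b-t_0$.
\end{lemma}

\begin{proof}
Shift time so that time $J$ becomes time $t_0$. Follow each of the four infinite paths until it meets a side of the grid, and then continue along that side to the corner. Call the resulting paths $\gamma_1,\gamma_2,\gamma_3,\gamma_4$, running northeast, northwest, southwest and southeast. Let $\psi_i(t)$ and $\varphi_i(t)$ be the absolute values of the two coordinates of $\gamma_i$ at level $t$. For $t<t_0$, put $\psi_i(t)=R_x$ and $\varphi_i(t)=R_y$. These functions on $t_0+\bZ$ are nondecreasing, with increments at most $1$.

We first show that for all $i,j$ and $t_0\le t\le a+b$, the numbers $x=\psi_i(t)$ and $y=\varphi_i(t)$ satisfy
\begin{equation}\label{help}
\varphi_j(x-y+1)\le y\qquad\text{and}\qquad\psi_j(y-x+1)\le x.
\end{equation}
By symmetry it is enough to prove the first inequality. It is trivial if $y=b$ or $x-y+1\le t_0$, so assume neither. Running along a vertical side can only increase $\varphi_i$, so \eqref{cone} gives $y\ge(\beta-\eps)t$. Thus $x-y\le(1-2\beta+2\eps)t$. At level $x-y+1\le a$, the path $\gamma_j$ has not yet met a vertical side, so the upper bound in \eqref{cone} applies to it. By \eqref{slope}, and because $t\ge t_0$ is large,
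$$\varphi_j(x-y+1)\le(\beta+\eps)\big((1-2\beta+2\eps)t+1\big)\le(\beta-\eps)t\le y.$$

Define the \emph{east sector} of the grid, and a \emph{deadline} for each of its vertices, by
$$E=\{(x,y):x\ge R_x,\ -\varphi_4(x-y)\le y\le\varphi_1(x+y)\},$$
$$f_E(x,y)=x+\max\{\varphi_1(x+y),\varphi_4(x-y)\}.$$
The \emph{inner neighbor} of $(x,y)$ in this sector is $(x-1,y)$. A vertex is \emph{interior} to $E$ if all three defining inequalities are strict. Every other vertex of $E$ lies in the box or on $\gamma_1\cup\gamma_4$.

Define the north, west and south sectors symmetrically. For example, the north sector consists of the vertices with $y\ge R_y$ and $-\psi_2(y-x)\le x\le\psi_1(x+y)$. Its deadline is $y+\max\{\psi_1(x+y),\psi_2(y-x)\}$, and the inner neighbor is $(x,y-1)$.

The box and the four sectors cover the grid, and all deadlines lie between $t_0$ and $a+b$. A vertex of $\gamma_i$ belongs to both sectors bordering $\gamma_i$. By \eqref{help}, its deadline in each of them equals its level. The lemma therefore follows from the next claim.

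\begin{claim}
In each sector, every vertex and its inner neighbor are blue at the deadline of that vertex.
\end{claim}

This is clear for vertices in the box, which include all vertices with deadline $t_0$. We use induction on the deadline $t$. For each $t$ we treat the interior vertices of all sectors first, and the vertices on the paths afterwards.

Let $z=(x,y)$ be interior to $E$ with $f_E(z)=t$. The three vertices $(x-1,y)$ and $(x-1,y\pm1)$ belong to $E$, since $\varphi_1$ and $\varphi_4$ have increments at most $1$. Their deadlines are at most $t-1$, since $\varphi_1$ and $\varphi_4$ are nondecreasing. By induction, these three vertices and the inner neighbor $(x-2,y)$ of $(x-1,y)$ are blue at time $t-1$. So $z$ is the only neighbor of $(x-1,y)$ that can be white at that time, and $z$ is blue at time $t$. The other sectors are symmetric.

Now let $z=(x,y)$ be the vertex of $\gamma_1$ at level $t>t_0$, and let $z^-$ be its predecessor. Apply the claim to $z^-$ in the east and north sectors. It shows that $z^-$ and its western and southern neighbors are blue at time $t-1$. If $z^-$ is not on a side of the grid, it forces with probability at least $\frac34$, and the edge $(z^-,z)$ is $J$-open. If $z^-$ is on a side, then $z$ is its only remaining neighbor. In both cases $z$ is blue at time $t$.

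One of the two inner neighbors of $z$ is $z^-$; by symmetry, say $z^-=(x-1,y)$. The other is $(x,y-1)$, which is interior to $E$ because $x>R_x$ and $\varphi_1(t-1)=y$. By \eqref{help}, its deadline is
$$x+\max\{y,\varphi_4(x-y+1)\}=t.$$
So it is blue at time $t$, by the interior case. The other three paths are symmetric, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gridthm}]
Every forcing probability in the grid is at least $\frac14$. So all vertices within a given constant distance of the starting vertex are blue at time $j$ with probability at least $1-Ce^{-cj}$.

Suppose that $a>R_x$ and $b>R_y$. With probability at least $1-Ce^{-cj}$, the box is blue at time $j$ and some $J\in[j,2j]$ is successful. Lemma \ref{fill} then gives $T\le a+b+2j$.

Otherwise one side of the grid has bounded length, say $b\le R_y$. With probability at least $1-Ce^{-cj}$, two adjacent central columns (or the only column) are blue at time $j$. From then on, each step colors the next column on both sides with probability $1$, so $T\le a+j$.

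This proves the tail bound. The matching lower bound on $\ept(P_m\cart P_n)$ is the radius $\lfloor m/2\rfloor+\lfloor n/2\rfloor$.
\end{proof}

\section{Further directions}\label{further}

We close with three problems suggested by these results.

\begin{enumerate}
\item The proof of Theorem \ref{gridthm} relies on the fact that a planar blue region is filled deterministically away from its corners. In three dimensions this fails along the edges of a box, but we expect the conclusion to survive.

\begin{conjecture}
For each fixed $d\ge3$, every Cartesian product $G$ of $d$ paths has $\ept(G)=\rad(G)+O_d(1)$.
\end{conjecture}

\item For which connected graphs $H$ does the $n^{\text{th}}$ Cartesian power of $H$ have expected propagation time $n\rad(H)+O(1)$? Theorem \ref{main} gives this for $K_2$ and for $C_4=K_2\cart K_2$. We expect the limit $X$ to appear for every even cycle. For $H=K_3$, we do not know the order of the error term in Theorem \ref{product}.

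\item Does the propagation time of the $n\times n$ grid, minus its radius, converge in distribution as $n\to\infty$ through values of a fixed parity?
\end{enumerate}

\end{document}
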